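\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Special Lagrangians in log Calabi-Yau manifolds]{A short construction of special Lagrangian submanifolds and fibrations in log Calabi-Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\dbar}{\overline{\del}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Vol}{Vol}
\renewcommand{\leq}{\leqslant}
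\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{abstract}
We give short proofs of the main theorems of Collins-Jacob-Lin on the Tian-Yau manifolds $X=Y\setminus D$. A special Lagrangian in $D$ gives infinitely many disjoint special Lagrangians in $X$. If $Y$ is a del Pezzo or rational elliptic surface, then $X$ has special Lagrangian torus fibrations with sections, and their hyper-K\"ahler rotations compactify to rational elliptic surfaces. The special Lagrangians come from one contraction mapping. The fibration comes from a single torus, by solving a multiplicative Cousin problem with an unweighted $L^2$ projection. The proofs need no mean curvature flow, moduli of holomorphic curves, Floer homology, or weighted elliptic theory.
\end{abstract}

\maketitle

\section{Introduction}

According to Strominger-Yau-Zaslow \cite{SYZ}, the mirror of a Calabi-Yau manifold should be found by dualizing a fibration by special Lagrangian tori. Auroux \cite{Aur} extended this picture to the complement $X=Y\setminus D$ of an anticanonical divisor in a compact K\"ahler manifold $Y$ of dimension $n\geq 2$. There are two basic situations in which $X$ carries a complete Ricci-flat K\"ahler metric, the Tian-Yau metric \cite{TY}:
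\begin{itemize}
\item[(I)] $D\in|-K_Y|$ is smooth and $Y$ is Fano.
\item[(II)] $D\in|-K_Y|$ is a smooth fiber of a holomorphic map with connected fibers from $Y$ onto a curve.
\end{itemize}
Collins-Jacob-Lin \cite{CJL} constructed special Lagrangians for these metrics in every dimension, and special Lagrangian fibrations when $n=2$. The purpose of this paper is to give simpler proofs of their three main theorems \cite[Theorems 1.1, 1.3 and 1.6]{CJL}. Let $P\rightarrow D$ be the unit circle bundle of the normal bundle of $D$. The first theorem is the following.

\begin{thm}\label{thm: sLag}
Let $(Y,D)$ be of Type I or II, let $\iota: L\rightarrow D$ be a special Lagrangian immersion of a closed manifold, and let $M=\iota^*P$. Then the Tian-Yau manifold $X$ contains pairwise disjoint immersed special Lagrangians $\tilde L_1,\tilde L_2,\ldots$, each with domain $M$, such that for every $i$ we have $d(\tilde L_i,\tilde L_j)\rightarrow\infty$ as $j\rightarrow\infty$. They are embedded if $L$ is.
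\end{thm}

\begin{rk}
The bundle $M\rightarrow L$ is trivial in Type II. In Type I it is flat, so its Euler class is torsion. Hence $M=L\times S^1$ when $H_1(L,\ZZ)$ is torsion-free, which covers tori, spheres and all cases with $n\leq 3$. In general this holds after replacing $L$ by a finite cover.

The special Lagrangians of \cite{CJL} have the same domain $M$. It is described there as $L\times S^1$ without qualification, but the torsion can be non-zero. For the real locus $L\approx\RR\PP^3$ of the Fermat quintic in $\PP^4$, the Euler class generates $H^2(L,\ZZ)=\ZZ/2$, and the Gysin sequence gives $H^2(M,\ZZ)=0\neq H^2(L\times S^1,\ZZ)$.
\end{rk}

When $n=2$ the divisor $D$ is a flat torus. Its embedded special Lagrangians are the simple closed geodesics, which represent the primitive homology classes.

\begin{thm}\label{thm: fib}
Let $Y$ be a del Pezzo or rational elliptic surface, let $D\in|-K_Y|$ be smooth, and let $\gamma\subset D$ be a simple closed geodesic. Then the Tian-Yau manifold $X$ has a special Lagrangian torus fibration $f:X\rightarrow\RR^2$ with a section and finitely many singular fibers. The fibers near $\infty$ lie in any prescribed neighborhood of $D$ and are isotopic to the circle bundle $P|_\gamma=\gamma\times S^1$.
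\end{thm}

\begin{thm}\label{thm: RES}
In the setting of Theorem~\ref{thm: fib}, let $d=D^2$. There is a hyper-K\"ahler rotation $I$ for which $f:(X,I)\rightarrow\CC$ is holomorphic. Adding a fiber of Kodaira type $I_d$ over $\infty$ extends $f$ to a rational elliptic surface $\check Y\rightarrow\PP^1$.
\end{thm}

Here $I_0$ means a smooth fiber. The counts of singular fibers for $\PP^2$ and for generic rational elliptic surfaces are deduced from these theorems in \cite[Section 6]{CJL}, and we do not revisit them.

Let us recall the existing proofs. In \cite{CJL}, model submanifolds are made Lagrangian by Moser's trick and then evolved by mean curvature flow, whose convergence has to be proved in a collapsing background. To get the fibration, a torus is hyper-K\"ahler rotated and moved across $X$ as a holomorphic curve. This takes Gromov compactness, a classification of the singular limits, and a deformation argument showing that nodal and cuspidal curves do not accumulate. Floer homology is then used to compare the result with the model. The later paper \cite{CJL2} keeps the flow and this comparison, but extends the fibration inward by compactifying and using the Enriques-Kodaira classification.

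A second route is to look for a holomorphic function asymptotic to the function $w$ which defines the model fibration. It was taken by Chen-Chen \cite{CC1,CC3} for cylindrical ends, with a suitable choice of complex structure. For the ends of Type I, Hein-Sun-Viaclovsky-Zhang \cite[Theorem 1.4]{HSVZ2} obtain the rational elliptic surface from the theory of exponentially growing harmonic functions, developed by separation of variables in \cite[Section 4]{HSVZ}.

We borrow the aim of the second route, but avoid all analysis of growing functions. The function $w$ grows exponentially, at a rate proportional to the length of $\gamma$, so $\dbar w$ need not decay. However, $\dbar w/w$ always decays exponentially. In order to use this, one has to extend $w$ over $X$ so that its zero set is a holomorphic curve, and one torus from Theorem~\ref{thm: sLag} is just what is needed. If $F$ is such an extension, then $\dbar F/F$ is smooth, $\dbar$-closed and square integrable. Orthogonal projection and the Bochner formula give $\dbar F/F=\dbar u$ with $du\in L^2$, and
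\[
f=Fe^{-u}
\]
is the whole fibration, singular fibers included. The mean value inequality shows that $f$ is proper, and that $Fe^{-tu}$, $0\leq t\leq1$, deforms the model fibration to $f$ near infinity.

The individual tools are known. Lemma~\ref{lem: dbar} is standard $L^2$ Hodge theory, and the use of this theory to fiber complete K\"ahler manifolds over curves goes back to Gromov \cite{Gro} and Napier-Ramachandran \cite{NR}. Closest to our argument is Dingoyan \cite{Din}, who starts from a compact divisor of self-intersection zero and solves the Poincar\'e-Lelong equation. He works on coverings of compact manifolds which are Galois or have a proper Green function, and globalizes with the cycle space. For Theorem~\ref{thm: sLag} we apply a quantitative implicit function theorem to McLean's deformation map \cite{McL}, as Zhang \cite{Zha} did in collapsed regions of compact Calabi-Yau manifolds. Measuring everything in one fixed metric reduces this step to a single linear estimate. The final compactification follows the outline of \cite[Section 6]{CJL}, shortened by constructing the section first.

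Section~\ref{sec: model} records the asymptotics of the Tian-Yau metrics, and Section~\ref{sec: sLag} proves Theorem~\ref{thm: sLag}. Theorems~\ref{thm: fib} and~\ref{thm: RES} are proved in Sections~\ref{sec: fib} and~\ref{sec: RES}. No result of \cite{CJL} is used.

\section{The model geometry}\label{sec: model}

The two types can be treated together. Let $(g_D,\omega_D,\Omega_D)$ be the Ricci-flat structure on $D$. Holomorphic volume forms are always scaled so that their real parts have comass one. On $(0,\infty)\times P$, with first coordinate $z$, put
\[
V=z\quad\text{in Type I},\qquad V=1\quad\text{in Type II}.
\]
The model Calabi-Yau structure is
\begin{equation}\label{eq: model}
\begin{aligned}
g_0&=V^{n-1}dz^2+V^{1-n}\theta^2+Vg_D,\\
\omega_0&=dz\wedge\theta+V\omega_D,\\
\Omega_0&=(\theta-iV^{n-1}dz)\wedge\Omega_D,
\end{aligned}
\end{equation}
where $\theta$ is a constant multiple of a connection form on $P$, with $d\theta=V'\omega_D$. In Type II this is the product cylinder over $P=S^1\times D$. In Type I it is the Calabi model $\frac{n}{n+1}dd^c\,t^{(n+1)/n}$, where $t=-\log|\cdot|^2$ on the normal bundle and $dd^c=i\del\dbar$. To see this, take $\lambda=(2/n)^{1/(n+1)}$ and set $z=\lambda^{-1}t^{1/n}$, $\theta=\lambda\, d^ct$ and $\omega_D=d\theta$.

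The following existence theorem is all that we use about the metric. It is due to Tian-Yau \cite{TY}, with decay estimates by Hein \cite{Hein}. See \cite[Section 3]{HSVZ} for Type I, where the rate is $e^{-\delta z^{n/2}}$, and \cite[Theorem D and Section 4]{HHN} for Type II.

\begin{thm}\label{thm: TY}
Let $(g,\omega,\Omega)$ be the complete Ricci-flat Tian-Yau structure on $X$. A tubular neighborhood of $D$ identifies the complement of a compact subset of $X$ with $(z_0,\infty)\times P$ in such a way that, for some $\delta>0$ and all $k\geq0$,
\begin{equation}\label{eq: decay}
|\nabla^k(g-g_0)|+|\nabla^k(\omega-\omega_0)|+|\nabla^k(\Omega-\Omega_0)|=O(e^{-\delta z}),
\end{equation}
with norms and derivatives taken with respect to $g_0$.
\end{thm}

We will also use the translation invariant metric
\[
\hat g=dz^2+\theta^2+g_D.
\]
With respect to $\hat g$, the tensors $g_0$, $g_0^{-1}$ and their derivatives grow polynomially in $z$. Thus \eqref{eq: decay} also holds with respect to $\hat g$, after decreasing $\delta$.

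\section{Special Lagrangians in Tian-Yau spaces}\label{sec: sLag}

Let $\iota:L\rightarrow D$ be as in Theorem~\ref{thm: sLag}. Working one component at a time, we assume that $L$ is connected. Multiply $\Omega_D$ and $\Omega$ by the same unit constant so that $\iota^*\Omega_D$ is the volume form of $g_L=\iota^*g_D$. Let
\[
j:M=\iota^*P\longrightarrow\{0\}\times P\subset Z:=[-1,1]\times P
\]
be the natural immersion, and let $\nu$ be its normal bundle. We give $M$ the metric $h=j^*\hat g=\theta^2+g_L$, with volume form $\mu$. All norms in this section are defined by $\hat g$ and $h$, and $\|\cdot\|_k$ is the norm of the Sobolev space $H^k$. Fix $k=n+2$.

For large $R$, pull back the pairs of closed forms $(\omega,\Ima\Omega)$ and $(\omega_0,\Ima\Omega_0)$ to $Z$ by the translation $z\mapsto z+R$, and call the results $\sigma_R$ and $\sigma_R^0$. By \eqref{eq: model} and \eqref{eq: decay},
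\begin{equation}\label{eq: sigma}
j^*\sigma^0_R=0,\qquad\|\sigma_R^0\|_{C^{k+2}}\leq CR^n,\qquad\|\sigma_R-\sigma_R^0\|_{C^{k+2}}\leq Ce^{-\delta R}.
\end{equation}
Here and below $C$ does not depend on $R$.

For $v$ in a fixed small ball of $H^{k+1}(\nu)\subset C^3(\nu)$, the map $j_v=\exp^{\hat g}_j(v)$ is an immersion into the interior of $Z$, and it is an embedding if $\iota$ is. If $\sigma$ is a smooth form on $Z$, the coefficients of $j_v^*\sigma$ are linear in $\sigma\circ j_v$, smooth in $v$, and polynomial in $\nabla v$. As $k>n/2$, the Sobolev product and composition rules show that on this ball
\begin{equation}\label{eq: nonlinear}
v\longmapsto j_v^*\sigma\in H^k\quad\text{is a $C^2$ map with $C^2$ norm at most }C\|\sigma\|_{C^{k+2}}.
\end{equation}

We want a zero of $S(v):=j_v^*\sigma_R$. By homotopy invariance, the cohomology class of $S(v)$ depends on neither $v$ nor $R$. Since $S(0)\rightarrow0$ as $R\rightarrow\infty$, this class vanishes. So $S$ takes values in the Banach space $\cB$ of pairs consisting of an exact $2$-form and an exact $n$-form on $M$, both of class $H^k$. Let $A:H^{k+1}(\nu)\rightarrow\cB$ be the derivative at $0$ of the model map $v\mapsto j_v^*\sigma_R^0$.

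\begin{lem}\label{lem: inverse}
The operator $A$ has a right inverse $Q$ with $\|Q\|\leq CR^n$.
\end{lem}

\begin{proof}
Write $V=V(R)\in[1,R]$. The model metric induces $h_V=V^{1-n}\theta^2+Vg_L$ on $M$, whose volume form is again $\mu$. A normal field $v$ is the sum of $a\del_z$ and the horizontal lift of $J_Db$, with $b$ tangent to $L$. Contracting it with $\omega_0$ gives the $1$-form $\alpha=a\theta-Vg_L(b,\cdot)$ on $M$. Thus $v\mapsto\alpha$ is an isomorphism and $\|v\|_{k+1}\leq C\|\alpha\|_{k+1}$. Since $M$ is special Lagrangian in the model, McLean's formula \cite[Section 3]{McL} gives
\[
Av=(d\alpha,\,-d*_V\alpha),
\]
where $*_V$ is the Hodge star of $h_V$.

Let $(\beta,\phi)\in\cB$ have norm one. Hodge theory for the fixed metric $h$ gives $\alpha_0$, linear in $\beta$, with $d\alpha_0=\beta$ and $\|\alpha_0\|_{k+1}\leq C$. We take $\alpha=\alpha_0+du$, where $u$ must solve
\[
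d*_Vdu=-\phi-d*_V\alpha_0=:\psi\mu .
\]
Note that $\int_M\psi\mu=0$ and $\|\psi\|_k\leq CV^{n-1}$. Let $\xi$ be the generator of the circle action with $\theta(\xi)=1$. Since $Vh_V^{-1}=h^{-1}+(V^n-1)\,\xi\otimes\xi$, the equation reads
\[
\big(\Delta_h+(V^n-1)\xi^2\big)u=V\psi .
\]
The field $\xi$ is Killing for $h$, so the non-positive operators $\Delta_h$ and $\xi^2$ have a common orthonormal basis of eigenfunctions (compare \cite{BB}). On each of them, the eigenvalue of the operator on the left is at least as large in absolute value as that of $\Delta_h$. Hence there is a unique solution of mean zero, and $\|u\|_{k+2}\leq C\|V\psi\|_k\leq CV^n$.
\end{proof}

\begin{prop}\label{prop: sLag}
For all large $R$ there is a smooth section $v$ of $\nu$, with $\|v\|_{k+1}\leq CR^ne^{-\delta R/2}$, such that the translate of $j_v$ by $R$ is a special Lagrangian immersion into $\{|z-R|<1\}\subset X$. It pulls $\Rea\Omega$ back to a positive multiple of $\mu$.
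\end{prop}

\begin{proof}
By \eqref{eq: sigma} and \eqref{eq: nonlinear},
\[
\|S(0)\|_k\leq Ce^{-\delta R},\qquad\|DS(v)-A\|\leq C\big(e^{-\delta R}+R^n\|v\|_{k+1}\big).
\]
Consider $\Phi(\eta)=\eta-S(Q\eta)$ on the closed ball of radius $r=e^{-\delta R/2}$ in $\cB$. We have $\|\Phi(0)\|_k\leq Cr^2$, and $D\Phi(\eta)=(A-DS(Q\eta))Q$ has norm at most $CR^{3n}r$. For large $R$, then, $\Phi$ is a contraction of this ball. If $\eta$ is its fixed point, $v=Q\eta$ solves $S(v)=0$.

A special Lagrangian is minimal, so the $C^3$ section $v$ solves a quasilinear elliptic system and is smooth. Finally, the estimates \eqref{eq: decay} and \eqref{eq: nonlinear} show that the pull-back of $\Rea\Omega$ differs from $\mu$ by $O(R^{2n}r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: sLag}]
Apply Proposition~\ref{prop: sLag} with $R=R_0+2i$, where $R_0$ is large. The resulting $\tilde L_i$ lie in disjoint shells which leave every compact set. The statement about distances follows from the completeness of $g$.
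\end{proof}

\section{Special Lagrangian fibrations in dimension 2}\label{sec: fib}

We now take $Y$, $D$ and $\gamma$ as in Theorem~\ref{thm: fib}. Choose a flat coordinate $x+iy$ on $D$, and the phase of $\Omega$, so that $\Omega_D=dx+i\,dy$ and $\gamma=\{y=0\}$. Then $y$ defines a fibration $D\rightarrow\RR/\frac{2\pi}{\kappa}\ZZ$ by circles parallel to $\gamma$, for some $\kappa>0$.

Let $I$ be the hyper-K\"ahler rotation of $X$ with K\"ahler form $\Rea\Omega$ and holomorphic $2$-form $\omega-i\Ima\Omega$. By Wirtinger's inequality, the special Lagrangians calibrated by $\Rea\Omega$ are exactly the $I$-holomorphic curves. \emph{From now on, all complex analytic notions on $X$ refer to $I$.} The corresponding complex structure $I_{mod}$ of the model has holomorphic $2$-form
\[
\omega_0-i\Ima\Omega_0=(dz+i\,dy)\wedge(\theta+iV\,dx).
\]
Thus $\zeta=z+iy$ is $I_{mod}$-holomorphic. By \eqref{eq: decay}, the form $\dbar\zeta$ and all its derivatives are $O(e^{-\delta z})$. We also note that $dz$ and $dy$ are $g_0$-orthogonal, both of length $V^{-1/2}$.

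Fix one large $R$ for which Proposition~\ref{prop: sLag} applies to $L=\gamma$, and put
\[
w=e^{\kappa(\zeta-R)}.
\]
This function is single valued, and it is a torus fibration of the end of $X$ over the exterior of a disk. The proposition deforms the fiber $T=\{w=1\}=\{R\}\times P|_\gamma$ to a smooth holomorphic curve $E\subset X$.

\subsection{The Cousin problem}

We first make $E$ the zero set of a smooth function which agrees with $w-1$ near infinity.

\begin{lem}\label{lem: F}
There is a smooth function $F:X\rightarrow\CC$ with zero set $E$ such that $F=w-1$ on $\{z\geq R+1\}$, and such that $F/s$ is smooth and nowhere zero for every local holomorphic defining function $s$ of $E$.
\end{lem}

\begin{proof}
Let $\chi(z)\in[0,1]$ vanish for $z\leq R-2$ and equal $1$ for $z\geq R-1$. The function $\chi w-1$ is defined on all of $X$. It vanishes transversally along $T$ and nowhere else. The isotopy $j_{tv}$, $0\leq t\leq1$, from $T$ to $E$ extends to an ambient isotopy $\Psi_t$ supported in $\{|z-R|<1\}$. Set $F_0=(\chi w-1)\circ\Psi_1^{-1}$.

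The structures $I$ and $I_{mod}$ define the same orientation. By the last assertion of Proposition~\ref{prop: sLag}, $\Psi_1$ takes the $I_{mod}$-orientation of $T$ to the $I$-orientation of $E$. So $dF_0$ preserves orientation on the normal bundle of $E$. In other words, if $s_m$ are finitely many local holomorphic defining functions whose domains cover $E$, then along $E$
\[
dF_0=a_m\,ds_m+b_m\,d\bar s_m,\qquad|a_m|>|b_m|.
\]
Extend the $a_m$ smoothly and set $G=\sum\rho_ma_ms_m$, where $\{\rho_m\}$ is a subordinate partition of unity near $E$. Then $G/s_m$ is smooth and equals $a_m$ on $E$, and $F_0-G=b_m\bar s_m+O(|s_m|^2)$. Hence $|F_0-G|<|G|$ on $U\setminus E$, for a small neighborhood $U$ of $E$. Choose $\rho\in C^\infty_c(U,[0,1])$ equal to $1$ near $E$, and take $F=\rho G+(1-\rho)F_0$.
\end{proof}

By Lemma~\ref{lem: F}, the form
\[
\alpha=\dbar F/F
\]
extends across $E$ to a smooth $\dbar$-closed $(0,1)$-form on $X$. For $z\geq R+1$ it equals $\frac{\kappa w}{w-1}\dbar\zeta$. Therefore $\alpha$ and its derivatives are $O(e^{-\delta z})$, and in particular $\alpha\in L^2$.

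\begin{lem}\label{lem: dbar}
There is a smooth function $u:X\rightarrow\CC$ with $\dbar u=\alpha$ and $du\in L^2$.
\end{lem}

\begin{proof}
Project $\alpha$ orthogonally onto the $L^2$ closure of $\dbar C_c^\infty(X)$, and write the projection as $\lim\dbar u_m$. On a K\"ahler manifold $\|d\phi\|^2_{L^2}=2\|\dbar\phi\|^2_{L^2}$ for $\phi\in C^\infty_c$, so $du_m$ converges in $L^2$. By the Poincar\'e inequality on compact domains, we can add constants to the $u_m$ so that they converge in $H^1_{loc}$ to a function $u$ with $du\in L^2$.

The form $\eta=\alpha-\dbar u\in L^2$ satisfies $\dbar\eta=0$ and $\dbar^*\eta=0$ weakly, so it is smooth and harmonic. As $g$ is Ricci-flat, the Bochner formula gives $\nabla^*\nabla\eta=0$. Integrating by parts against a cut-off function $\chi$, we get
\[
\int_X\chi^2|\nabla\eta|^2\leq4\int_X|d\chi|^2|\eta|^2 .
\]
By completeness we may let $\chi\rightarrow1$ with $\sup|d\chi|\rightarrow0$, so $\eta$ is parallel. Since $X$ has infinite volume, $\eta=0$. Thus $\dbar u=\alpha$, and $u$ is smooth by elliptic regularity.
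\end{proof}

It follows that $f=Fe^{-u}$ is a holomorphic function on $X$ with divisor $E$.

\subsection{The fibration}

To see that $f$ is proper, we show that $du$ is negligible compared with $d\zeta$. We use the mean value inequality of Li-Schoen \cite{LS}: if $\phi\geq0$ is subharmonic on a ball $B(p,r)$ in a complete manifold with non-negative Ricci curvature, then
\[
\phi(p)^2\leq\frac{C}{\Vol B(p,r)}\int_{B(p,r)}\phi^2,
\]
where $C$ depends only on the dimension. No bound on the injectivity radius is required.

\begin{lem}\label{lem: gradient}
As $z\rightarrow\infty$ we have $|du|_g=o(V^{-1/2})$.
\end{lem}

\begin{proof}
Let $p$ be a point with $z(p)$ large, and write $V=V(z(p))$. By \eqref{eq: model} and \eqref{eq: decay}, the shell $\{|z-z(p)|<1\}$ has volume at least $V/C$, and lies in $B(p,r/2)$ for $r=CV^{1/2}$. Also, $|z-z(p)|$ is bounded on $B=B(p,r)$, independently of $p$. Since $\Delta u=-2\dbar^*\alpha$, it follows that
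\[
K:=\sup_B|d\Delta u|=O(e^{-\delta z(p)}).
\]
The Bochner formula and Kato's inequality give $\Delta(|du|^2+\epsilon)^{1/2}\geq-K$ on $B$, for every $\epsilon>0$. So $(|du|^2+\epsilon)^{1/2}+Kt^2$ is subharmonic on the subset $B\times\RR_t$ of the Ricci-flat manifold $X\times\RR_t$. Apply the mean value inequality on the ball of radius $r$ about $(p,0)$. This ball contains $B(p,r/2)\times(-r/2,r/2)$ and lies in $B\times(-r,r)$. Letting $\epsilon\rightarrow0$, we obtain
\[
V|du|^2(p)\leq C\int_B|du|^2+CV^3K^2 .
\]
The right side tends to zero as $z(p)\rightarrow\infty$, because $du\in L^2$.
\end{proof}

\begin{prop}\label{prop: fib}
The holomorphic map $f:X\rightarrow\CC$ is proper and surjective. Its fibers are connected, and all but finitely many are smooth tori. Over the exterior of a large disk, $f$ is isomorphic as a smooth fiber bundle to $w-1$, and its fibers are isotopic to $T$.
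\end{prop}

\begin{proof}
Since $|\del_z|_g=O(V^{1/2})$, Lemma~\ref{lem: gradient} gives $\del_zu=o(1)$, and so $u=o(z)$. Put $f_t=Fe^{-tu}$. As $z\rightarrow\infty$ we have, uniformly in $t\in[0,1]$,
\[
\log|f_t|=\kappa z+o(z),\qquad\frac{df_t}{f_t}=\kappa(dz+i\,dy)+o(V^{-1/2}).
\]
The first formula shows that $(t,p)\mapsto(t,f_t(p))$ is a proper map $[0,1]\times X\rightarrow[0,1]\times\CC$. The second shows that every $f_t$ is a submersion outside one compact set. By Ehresmann's theorem, this map is a fiber bundle over $[0,1]\times\{|c|>c_0\}$ for large $c_0$. There $f_0=w-1$ and $f_1=f$, which proves the last assertion.

Being holomorphic, non-constant and proper, $f$ is open and closed, hence surjective. Its critical values form a bounded set, which is analytic by Remmert's proper mapping theorem and therefore finite. Over the connected set of regular values $f$ is a fiber bundle, so all regular fibers are tori. Finally, since $f$ is open and proper, a disconnected fiber would force all nearby fibers to be disconnected.
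\end{proof}

\begin{lem}\label{lem: section}
The fibration $f$ has a holomorphic section.
\end{lem}

\begin{proof}
The surface $Y$ is rational, so $H^3(Y,\ZZ)=0$. Hence the residue map
\[
H^2(X,\ZZ)\longrightarrow H^3(Y,X;\ZZ)\cong H^1(D,\ZZ)
\]
is onto. Up to sign, the value of a class on $T=P|_\gamma$ is the value of its residue on $\gamma$. As $[\gamma]$ is primitive, some class in $H^2(X,\ZZ)$ has degree one on the fibers of $f$.

The sheaves $R^qf_*\cO_X$ are coherent by Grauert's theorem, and vanish for $q\geq2$ because the fibers are curves. So $H^2(X,\cO_X)=0$, by Cartan's Theorem B and the Leray spectral sequence. Our class is therefore $c_1(\cL)$ for a holomorphic line bundle $\cL$. On each regular fiber $\cL$ has a one-dimensional space of sections, so the coherent sheaf $f_*\cL$ has rank one. By Cartan's Theorem A, $\cL$ has a non-zero global section. Its divisor meets a general fiber in one point. Thus exactly one component $\Sigma$ of this divisor is not contained in a fiber, and $f:\Sigma\rightarrow\CC$ is finite of degree one. Such a map onto a smooth curve is an isomorphism.
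\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: fib}]
The fibers of $f:X\rightarrow\CC=\RR^2$ are $I$-holomorphic curves, so they are special Lagrangian for $(\omega,\Omega)$. Since $f$ is bounded on compact sets, the fibers near $\infty$ lie in any given neighborhood of $D$. The remaining statements are Proposition~\ref{prop: fib} and Lemma~\ref{lem: section}.
\end{proof}

\section{Compactification of the hyper-K\"ahler rotation}\label{sec: RES}

With the section and the topology at infinity in hand, the last theorem follows from the classical theory of elliptic surfaces.

\begin{proof}[Proof of Theorem~\ref{thm: RES}]
By Proposition~\ref{prop: fib}, the monodromy of $f$ around $\infty$ is that of the torus bundle $y:P\rightarrow S^1$. Cut $D$ along $\gamma$. The circle bundle $P$ is trivial over the resulting cylinder, and its clutching function $\gamma\rightarrow S^1$ has degree $\pm d$. So the monodromy is $\left(\begin{smallmatrix}1&m\\0&1\end{smallmatrix}\right)$ in a suitable oriented basis, with $m=\pm d$.

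Let $\DD$ be a small disk about $\infty\in\PP^1$, with coordinate $s$ vanishing at $\infty$. Over the punctured disk $\DD^*$, normalize the periods of the fibers in this basis to be $1$ and $\tau(s)$, with $\Ima\tau>0$. Going around the puncture changes $\tau$ to $\tau+m$, so $q=e^{2\pi i\tau}$ is a single valued holomorphic function. With the section as origin, the Abel-Jacobi map identifies
\[
f^{-1}(\DD^*)\cong(\DD^*\times\CC^*)/q^{\ZZ}.
\]
Since $|q|<1$, the function $q$ extends holomorphically to $\DD$. Its order of vanishing is its winding number $m$, and so $m=d$. If $d=0$, then $0<|q(0)|<1$ by the maximum principle, and the same quotient extends the family by a smooth fiber. If $d>0$, we can choose $s$ so that $q=s^d$. The family is then the complement of the central fiber in Kodaira's standard model of an $I_d$ fiber \cite[Section 8]{Kod}. In both cases we obtain a smooth compact elliptic surface $\check f:\check Y\rightarrow\PP^1$, and the section extends to a section $\check\Sigma$.

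It remains to show that $\check Y$ is rational. There are no multiple fibers, since there is a section. No fiber contains a $(-1)$-curve: this is clear for $I_d$, and follows by adjunction for the other fibers, since $(X,I)$ has trivial canonical bundle. The canonical bundle formula \cite[Chapter V, Section 12]{BPV} therefore gives
\[
K_{\check Y}=\check f^*\cO_{\PP^1}\big(\chi(\cO_{\check Y})-2\big),\qquad K_{\check Y}^2=0 .
\]
By Noether's formula the Euler number of $Y$ is $12-d$, so
\[
e(\check Y)=e(Y)-e(D)+e(I_d)=12 .
\]
Noether's formula for $\check Y$ now gives $\chi(\cO_{\check Y})=1$. Thus $-K_{\check Y}$ is the class of a fiber, all plurigenera vanish, and $h^1(\cO_{\check Y})=0$. The sum of $\check\Sigma$ and a large multiple of a fiber has positive square, so $\check Y$ is projective \cite[Chapter IV, Theorem 5.2]{BPV}. By Castelnuovo's criterion \cite[Chapter VI, Theorem 2.1]{BPV}, a projective surface with $h^1(\cO)=h^0(2K)=0$ is rational.
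\end{proof}

\end{document}
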